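# Universality of ℓ₁ interpolation and of Gordon's theorem beyond proportional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equality-constrained basis pursuit fits noisy measurements exactly. For an $m\times N$ Gaussian matrix with $N\gg m$ it is nevertheless consistent, with squared error $\eta^2/\log(N/m)$ at noise level $\eta$. We prove that this law, including its constant, holds for every matrix with independent standardized subgaussian entries, in dimensions up to $\exp(m^{1/50})$. We also determine the error at every sparsity below the recovery threshold. The proof locates the minimizer by two comparisons of Gaussian widths, following an argument of Berk, Plan and Yilmaz for proximal denoising. To make these comparisons exact, we show that the phase transition for convex recovery is universal far beyond the regime $m\asymp N$. In particular, Gordon's escape theorem holds with its sharp constant for subgaussian matrices whenever $\log N=o(m)$. For sign matrices this condition cannot be relaxed.

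*Keywords:* Basis pursuit, Benign overfitting, Universality, Gaussian mean width, Proximal denoising

## 1. Introduction

Sharp guarantees for convex signal recovery are usually proved for Gaussian measurements and then applied to other ensembles, such as random signs. This practice has been justified when the number of measurements is comparable to the ambient dimension. Compressed sensing, however, is most useful when the number of measurements is far smaller.

Let $x_0\in\mathbb R^N$ be $s$-sparse. Let $y=Ax_0+\eta z$, where $\eta>0$ and the entries of $A\in\mathbb R^{m\times N}$ and $z\in\mathbb R^m$ are independent with mean zero and variance one. We consider two programs:
$$
\tilde x\in\arg\min\{\|x\|_1: Ax=y\},\tag{$\mathrm{BP}_0$}
$$
$$
x^\sharp(\lambda;u):=\arg\min\{\tfrac12\|u-x\|_2^2+\lambda\|x\|_1: x\in\mathbb R^N\}.\tag{$\mathrm{QP}^*_\lambda$}
$$
The first is basis pursuit with its residual constraint as tight as possible. The second is proximal denoising (PD), which is solved by soft thresholding.

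For Gaussian data, $N\gg m$ and sufficiently sparse $x_0$, Wang, Donhauser and Yang [2] proved that $\|\tilde x-x_0\|_2^2\sim\eta^2/\log(N/m)$. We answer two questions.

1. *Does this law hold for non-Gaussian matrices?*
2. *Does the Gaussian phase transition for convex recovery hold for non-Gaussian matrices when $N\gg m$?*

Our approach to the first comes from the geometric lemma of Berk, Plan and Yilmaz [1], who study overconstrained basis pursuit with $A=I$. They exhibit an $\ell_1$ ball that meets the feasible set and therefore contains the minimizer. They then show that the part of this ball with the wrong Euclidean norm misses the feasible set. Both steps are estimates of localized Gaussian widths.

Estimates up to constant factors suffice in [1]. For $(\mathrm{BP}_0)$, changing the error by a constant factor changes the relevant width by a relative amount of order $1/\log(N/m)$. We must therefore decide, to better than this precision, when the kernel of a non-Gaussian matrix meets a given cone. This leads to the second question, which we answer for general sets.

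## 2. Summary of results

We begin with asymptotic forms of the results. Call a matrix *$\kappa$-regular* if its entries are independent with mean zero and variance one, and satisfy $\mathbb E\exp(A_{ij}^2/\kappa^2)\le2$. We fix $\kappa\ge2$, so that standard Gaussian entries qualify. In this section $N\ge m\to\infty$ and $L:=\log(N/m)$.

First, the error of $(\mathrm{BP}_0)$ is universal. Section 5 gives the formula for larger $s$.

**Theorem 1.** *Let $[A,z]$ be $\kappa$-regular, $L\to\infty$, $\log N\le m^{1/50}$ and $s=o(m/L^2)$. Then, uniformly over the minimizers of $(\mathrm{BP}_0)$,*
$$
\frac{\|\tilde x-x_0\|_2^2}{\eta^2/\log(N/m)}\to1\quad\text{in probability}.
$$

Next, the phase transition is universal. Write $w(T):=\mathbb E\sup_{h\in T}\langle g,h\rangle$ for the Gaussian mean width. Section 4 gives finite-sample statements.

**Theorem 2.** *Let $A$ be $\kappa$-regular, let $T\subseteq\mathbb S^{N-1}$, and fix $\gamma>0$. The following hold with probability tending to one.*

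*(a) If $\log N=o(m)$ and $w(T)\le(1-\gamma)\sqrt m$, then $\ker A$ misses $T$.*

*(b) If $\log N\le m^{1/32}$, $w(T)\ge(1+\gamma)\sqrt m$, and $T$ is the set of unit vectors of a closed convex cone, then $\ker A$ meets $T$.*

For example, take the $\ell_1$ descent cone at $x_0$. Its squared width is within one of the worst-case normalized risk of constrained PD [8, 13]. In the stated range, that risk therefore locates the threshold for exact recovery for every $\kappa$-regular ensemble.

Finally, the dimension condition in (a) is optimal.

**Theorem 3.** *Let $A$ have independent uniform signs as entries. For every $c_0>0$ there are $\gamma>0$, dimensions $N$ with $\log N\le c_0m$, and sets $T\subseteq\mathbb S^{N-1}$ with $w(T)\le(1-\gamma)\sqrt m$, such that $\ker A$ meets $T$ with probability tending to one.*

### 2.1 Related work

For Gaussian matrices, Theorem 2 is due to Gordon [7] and to Amelunxen, Lotz, McCoy and Tropp [8]. Donoho and Tanner [9] observed universality empirically, and Bayati, Lelarge and Montanari [10] proved it for $\ell_1$ minimization in proportional dimension. The closest result is that of Oymak and Tropp [11]. They treat general sets and allow heavier tails than we do. Their errors are measured against the ambient dimension, however, and their phase transition theorem takes $w(T)^2$ proportional to $N$. The universality theory of Han and Shen [12] also concerns proportional dimension.

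Quotient properties bound the squared error of $(\mathrm{BP}_0)$ by $O(\eta^2)$ for many ensembles [14], which does not give consistency. The sharp rate in [2] uses Gaussian comparison, with a localization similar to that of [1]. The geometric approach of Kur and Pathak [3] also uses Gaussianity. Kur and Bizeul [4] treat non-Gaussian designs under uniform convexity, which excludes $\ell_1$. The need for arguments that cover sign matrices is raised in [5] for a related interpolation problem. Barzilai and Shamir [6] construct subgaussian designs on which $(\mathrm{BP}_0)$ is inconsistent, so subgaussian tails alone do not suffice. Our calibration of PD is the usual state evolution, studied for Gaussian $(\mathrm{BP}_0)$ in proportional dimension by Li and Wei [15]. We claim no novelty for the Gaussian prediction.

We borrow several techniques. Lindeberg's method for optimization problems appears in [16, 17], and its randomized form in [18]. Removing large coordinates and passing through a hybrid matrix follow [11]. Gaussian smoothing of support functions is used in online learning [19]. The new step is to control the third derivatives of this smoothing by the Gaussian width, and to use it inside a Lindeberg argument. This avoids the fine discretization of $T$, whose cost depends on $N$.

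### 2.2 Notation

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $B_p^N$ for the unit $\ell_p$ ball. The vectors $g,g'$ are standard Gaussian, and $\sigma$ is a vector of independent uniform signs. The restriction of $h$ to the coordinates in $J$ is $h_J$. Positive constants $c,C$ depend only on $\kappa$ and may change between occurrences. In the analysis of $(\mathrm{BP}_0)$ they may also depend on $\gamma$.

For $N\ge m\ge3$, set
$$
\varepsilon:=\Big(\frac{\log N}{m}\Big)^{1/30},\quad \delta:=\varepsilon^{13},\quad k:=\lceil\delta^{-2}\rceil,\quad \ell:=\lceil\varepsilon^4m\rceil,\quad\mu:=\ell^{-1/2}.
$$
For small $\varepsilon$,
$$
k\log N\le2\varepsilon^4m,\qquad \ell\le2\varepsilon^4m,\qquad\mu\le\varepsilon^{-2}m^{-1/2}.\tag{1}
$$

## 3. Main theoretical tools

### 3.1 Tools from convex analysis

The first lemma reduces meeting a cone to a min-max inequality.

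**Lemma 4.** *Let $\mathcal C$ be a convex cone with $w(\mathcal C\cap\mathbb S^{N-1})>\sqrt m$. Suppose that for each unit $v\in\mathbb R^m$ there is $h\in\mathcal C$ with $\langle v,Ah\rangle>0$. Then $\mathcal C\cap\ker A\ne\{0\}$.*

*Proof.* The convex cone $A\mathcal C$ lies in no half-space, so it equals $\mathbb R^m$. For each $h\in\mathcal C$, there is thus $h'\in\mathcal C$ with $A(h+h')=0$. If $\mathcal C\cap\ker A=\{0\}$, then $h'=-h$. In that case $\mathcal C$ is a subspace of dimension at most $m$, contrary to the width assumption. ∎

The next lemma is what keeps the dependence on $N$ logarithmic.

**Lemma 5 (Smoothing lemma).** *Let $K\subseteq B_2^N$ be finite and nonempty, and define*
$$\Psi(x):=\mathbb E\max_{h\in K}\langle x+\varepsilon g,h\rangle.$$
*Then $0\le\Psi(x)-\max_{h\in K}\langle x,h\rangle\le\varepsilon w(K)$ and $\nabla\Psi(x)\in\operatorname{conv}K$. If $|t_j|\le\varepsilon u$ for all $j$, then*
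$$
\sum_j\big(\partial_j\Psi(x+t_je_j)\big)^2\le e^{u^2},
$$
*and, for $r=1,2$,*
$$
\sum_j\big|\partial_j^{r+1}\Psi(x+t_je_j)\big|\le C\varepsilon^{-r}(\log N)^{(r-1)/2}\,(w(K)+1)\,e^{Cu^2\log N}.
$$

### 3.2 Tools from probability theory

We use the following known results. See [20, 21] where no other reference is given.

**(P1) Gaussian concentration.** The Poincaré inequality $\operatorname{Var}f(g)\le\mathbb E\|\nabla f(g)\|^2$ holds. If $f$ is 1-Lipschitz, then $\mathbb Ee^{t(f(g)-\mathbb Ef(g))}\le e^{t^2/2}$ for all real $t$.

**(P2) Sudakov's inequality.** A set $T$ can be partitioned into at most $\exp(Cw(T)^2/\varepsilon^2)$ sets of diameter at most $\varepsilon$.

**(P3) Matrix deviation [22].** Let $Y$ be a $\kappa$-regular $n\times d$ matrix, $T\subseteq B_2^d$ and $t\ge1$. With probability at least $1-2e^{-t^2}$,
$$\sup_{h\in T}\big|\|Yh\|-\sqrt n\|h\|\big|\le C(w(T)+t).$$

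**(P4) Gordon's comparison [7, 23].** Let $G$ be a standard Gaussian matrix and let $P,Q$ be coordinate projections. Let $x,y$ range over compact sets and let $\psi$ be continuous. For real $\alpha$,
$$
\begin{aligned}
&\mathbb P\Big(\min_x\max_y\big[\langle Qy,GPx\rangle+\psi(x,y)\big]<\alpha\Big)\\
&\qquad\le2\,\mathbb P\Big(\min_x\max_y\big[\|Px\|\langle g',Qy\rangle+\|Qy\|\langle g,Px\rangle+\psi(x,y)\big]\le\alpha\Big).
\end{aligned}
$$
The cited statement has $P=Q=I$. Our form follows by using the invertible maps $P+\iota(I-P)$ and $Q+\iota(I-Q)$ and letting $\iota\to0$.

**(P5) Convex concentration.** Let $\zeta\in\mathbb R^N$ have independent coordinates with subgaussian norms at most $C$. Let $f$ be convex and 1-Lipschitz. For $t\ge1$,
$$\mathbb P\big(|f(\zeta)-\mathbb Ef(\zeta)|>Ct\sqrt{\log N}\big)\le Ce^{-t^2}.$$
This is Talagrand's inequality applied after clipping the coordinates at $C\sqrt{\log N}$. The discarded vector $\zeta'$ satisfies $\mathbb Ee^{c\|\zeta'\|^2}\le(1+1/N)^N$, so its contribution is absorbed.

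**(P6) Contraction.** The function $a\mapsto\mathbb E\max_{h\in K}\sum_ja_j\sigma_jh_j$ is nondecreasing in each $|a_j|$.

## 4. Universality of escape and capture

The next two theorems imply Theorem 2. In both, $A$ is $\kappa$-regular and $N\ge m\ge3$. Note that $\varepsilon^3m\ge m^{9/10}$.

**Theorem 6 (Escape).** *For every nonempty $T\subseteq\mathbb S^{N-1}$, with probability at least $1-Ce^{-\varepsilon^3m/2}$,*
$$\inf_{h\in T}\|Ah\|\ge\sqrt m-w(T)-C\varepsilon\sqrt m.$$

**Theorem 7 (Capture).** *There are $c,C_*>0$ with the following property. Suppose $\varepsilon\log N\le c$, and set $\theta:=C_*\varepsilon\sqrt{\log N}$. If $\mathcal C$ is a closed convex cone with $w(\mathcal C\cap\mathbb S^{N-1})\ge(1+\theta)\sqrt m$, then $\mathcal C\cap\ker A\ne\{0\}$ with probability at least $1-Ce^{-\varepsilon^3m/2}$.*

Intuitively, the entry $A_{ij}$ affects $\langle v,Ah\rangle$ only through the weight $v_ih_j$. When both factors are small, only the first two moments of the entry should matter. The following lemma makes this precise, with probabilities small enough for a union bound over the locations of the large coordinates.

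**Lemma 8 (Replacement lemma).** *Let $I\subseteq[m]$ and $J\subseteq[N]$. Obtain $\tilde A$ from $A$ by replacing the entries in $I^c\times J^c$ with independent standard Gaussians. Let $a,b$ range over sets of cardinality at most $\exp(Cm/\varepsilon^2)$. Suppose that:*

- *each $v_{ab}\in\mathbb R^m$ has coordinates bounded by $\mu$ outside $I$;*
- *each $K_a\subseteq B_2^N$ is finite and nonempty with $w(K_a)\le3\sqrt m$, and its elements have coordinates bounded by $\delta$ outside $J$.*

*For either fixed choice of sign, define*
$$\mathcal F(A):=\min_a\max_b\Big[\pm\max_{h\in K_a}\langle v_{ab},Ah\rangle\Big].$$
*If $\varepsilon\le c$, then for every real $\alpha$,*
$$
\mathbb P\big(\mathcal F(A)\le\alpha-C\varepsilon\sqrt m\big)\le2e^{C\varepsilon^3m}\,\mathbb P\big(\mathcal F(\tilde A)\le\alpha\big)+2e^{-\varepsilon^3m}.
$$

## 5. The error of $(\mathrm{BP}_0)$

Fix $\gamma\in(0,1)$. Throughout this section $[A,z]$ is $\kappa$-regular, $x_0$ is deterministic and $s$-sparse, and
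$$
m\to\infty,\qquad L\to\infty,\qquad\log N\le m^{1/50},\qquad 2sL\le(1-\gamma)m.\tag{2}
$$
The last condition keeps $s$ below the threshold for noiseless recovery. Define
$$
\mathcal R(v):=\frac vL+\sum_{j=1}^N\min\Big\{x_{0,j}^2,\frac{2Lv}{m}\Big\},\qquad v\ge0.
$$
This function has Lipschitz constant at most $1-\gamma+1/L$. Hence, for large $m$, the equation $R_*=\mathcal R(\eta^2+R_*)$ has a unique nonnegative solution.

**Theorem 9 (Exact error).** *Under (2), $(\mathrm{BP}_0)$ is feasible with probability tending to one. Uniformly over its minimizers, $\|\tilde x-x_0\|^2/R_*\to1$ in probability.*

By definition,
$$
\frac1L\le\frac{R_*}{\eta^2}\le\frac{1/L+2sL/m}{1-1/L-2sL/m},
$$
with equality on the right when $x_0$ has $s$ sufficiently large entries. This gives Theorem 1. It also shows that, in the worst case over $x_0$, the condition $s=o(m/L^2)$ there is necessary. Consistency holds in the worst case exactly when $s=o(m/L)$.

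By scaling, we take $\eta=1$. We compare $(\mathrm{BP}_0)$ with a PD problem whose solution has $m$ nonzero entries on average. For $t,\nu>0$, set
$$x^\sharp:=x^\sharp(t\nu;x_0+\nu g),\qquad h^\sharp:=x^\sharp-x_0,\qquad r^2:=\mathbb E\|h^\sharp\|^2.$$

**Lemma 10 (Calibration).** *For large $m$ there are $t,\nu>0$ such that $\mathbb E\|x^\sharp\|_0=m$ and $m\nu^2=1+r^2$. They satisfy $t^2\sim2L$, $r\le C$, $r^2\sim R_*$ and $t\,\mathbb E\|h^\sharp\|_1\le C\sqrt m$.*

The next lemma is the counterpart of the geometric lemma of [1]. Let $\theta$ be as in Theorem 7, in dimension $N+1$. By (2), that theorem applies, and $\theta L\le C(\log^{46}N/m)^{1/30}\to0$.

**Lemma 11 (Geometric lemma).** *There is a deterministic radius $\Lambda$ such that, with probability tending to one:*

1. *the ball $\Lambda B_1^N$ meets $\{x:Ax=y\}$;*
2. *every $x$ in this intersection satisfies $\big|\|x-x_0\|-r\big|\le C\sqrt\theta$.*

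Every minimizer lies in this intersection, and $\sqrt\theta=o(L^{-1/2})=o(r)$. Thus Lemmas 10 and 11 imply Theorem 9.

## 6. Proofs

### 6.1 Proof of the smoothing lemma

The bounds on $\Psi$ follow from Jensen's inequality and subadditivity of the maximum. Let $h^*$ be the almost surely unique maximizer of $\langle x+\varepsilon g,h\rangle$ over $K$. Then $\nabla\Psi(x)=\mathbb Eh^*\in\operatorname{conv}K$. Shifting the Gaussian measure gives
$$
\partial_j\Psi(x+\varepsilon qe_j)=\mathbb E\big[h_j^*e^{qg_j-q^2/2}\big].\tag{3}
$$
For $|q|\le u$, the square of (3) is at most $e^{u^2}\mathbb E(h^*_j)^2$ by Cauchy–Schwarz. Summing over $j$ gives the first derivative bound.

Now differentiate (3) $r$ times at $q_j=t_j/\varepsilon$. This gives
$$
\partial_j^{r+1}\Psi(x+t_je_j)=\varepsilon^{-r}\,\mathbb E[h_j^*\xi_j],\qquad\xi_j:=\mathrm{He}_r(g_j-q_j)\,e^{q_jg_j-q_j^2/2},
$$
where $\mathrm{He}_1(x)=x$ and $\mathrm{He}_2(x)=x^2-1$. The $\xi_j$ are independent and centred. Multiply each by a deterministic sign so that $\mathbb E[h^*_j\xi_j]\ge0$. By symmetrization,
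$$
\sum_j\mathbb E[h_j^*\xi_j]\le\mathbb E\max_{h\in K}\langle\xi,h\rangle\le2\,\mathbb E\max_{h\in K}\sum_j\sigma_j|\xi_j|h_j.
$$
We have $|\xi_j|\le Z(1+|g_j|)$, where
$$Z:=2(1+u)^2(1+\|g\|_\infty)^{r-1}e^{u\|g\|_\infty}.$$
Applying (P6) conditionally on $g$ bounds the right-hand side by $2\mathbb E[ZW]$, where
$$W:=\mathbb E_\sigma\max_{h\in K}\sum_j\sigma_j(1+|g_j|)h_j.$$

Jensen's inequality gives $\mathbb E\max_K\langle\sigma,h\rangle\le\sqrt{\pi/2}\,w(K)$, and $(\sigma_j|g_j|)_j$ is standard Gaussian. Hence (P1) yields $(\mathbb EW^2)^{1/2}\le C(w(K)+1)$. Applying (P1) to $\|g\|_\infty$ yields $(\mathbb EZ^2)^{1/2}\le C(\log N)^{(r-1)/2}e^{Cu^2\log N}$. Cauchy–Schwarz completes the proof. ∎

### 6.2 Proof of the replacement lemma

**Smoothing.** Let $\Psi_a$ be the function of Lemma 5 for $K_a$. Set $B:=\varepsilon^{-3}\sqrt m$ and $\lambda:=\varepsilon^2\sqrt m$, and define
$$
f_{ab}:=\pm\Psi_a(A^\top v_{ab}),\qquad Z_a:=\sum_be^{Bf_{ab}},\qquad F:=-\frac1B\log\sum_aZ_a^{-1}.
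$$
By Lemma 5 and the cardinality bounds,
$$|F-\mathcal F|\le3\varepsilon\sqrt m+\frac{Cm}{\varepsilon^2B}\le C\varepsilon\sqrt m.\tag{4}$$
Fix a real $\alpha'$. Let $H:=\chi(F)$, where $\chi(x):=(1+e^{\lambda(x-\alpha')})^{-1}$. Then $|\chi'|\le\lambda\chi$ and $|\chi^{(r)}|\le C\lambda^r\chi$ for $r=2,3$.

**Derivatives.** Fix $(i,j)\in I^c\times J^c$, and let primes denote derivatives in $A_{ij}$. Since $\nabla\Psi_a\in\operatorname{conv}K_a$, we have $|f'_{ab}|\le\mu\delta$. Let $\mathsf E_p$ denote averaging over $(a,b)$ with the probability weights
$$p_{ab}:=\frac{Z_a^{-1}}{\sum_{a'}Z_{a'}^{-1}}\cdot\frac{e^{Bf_{ab}}}{Z_a}.$$
Then $(\log p_{ab})'=BD$, where $D:=f'-2\mathsf E_p[f'\mid a]+\mathsf E_pf'$. Consequently,
$$
F'=\mathsf E_pf',\qquad F''=\mathsf E_p[f''+Bf'D],
$$
$$
F'''=\mathsf E_p[f'''+2Bf''D+B^2f'D^2+Bf'D'].
$$
The derivative of $\mathsf E_p[f'\mid a]$ is $\mathsf E_p[f''\mid a]+B\operatorname{Var}_p(f'\mid a)$. It follows that
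$$
|D|\le4\mu\delta,\qquad\mathsf E_pD^2\le16\,\mathsf E_p(f')^2,\qquad\mathsf E_p|D'|\le C\,\mathsf E_p\big[|f''|+B(f')^2\big].
$$
Since $\lambda\le B$, the chain rule gives
$$
|H'''|\le C\lambda\mu^3H\;\mathsf E_p\big[|\partial_j^3\Psi_a|+B\delta|\partial_j^2\Psi_a|+B^2\delta(\partial_j\Psi_a)^2\big],\tag{5}
$$
with the derivatives of $\Psi_a$ evaluated at $A^\top v_{ab}$.

**Summation.** For $R\ge1$, let $S_{ij}(A,R)$ be the supremum of $|H'''|$ over matrices obtained by changing $A_{ij}$ by at most $R$. Such a change multiplies each $Hp_{ab}$ by at most $e^{5B\mu\delta R}\le e^{5\varepsilon^8R}$. It moves $A^\top v_{ab}$ only in coordinate $j$, and by at most $\mu R$.

For each fixed $i,a,b$, apply Lemma 5 with $u=\mu R/\varepsilon$. By (1), $u^2\log N\le\varepsilon^{24}R^2$. Summing (5) over $j$ and then over $i$ gives
$$
\sum_{i,j}S_{ij}(A,R)\le C\lambda m\mu^3H(A)\,e^{C\varepsilon R^2}\Big[\frac{\sqrt{m\log N}}{\varepsilon^2}+\frac{B\delta\sqrt m}{\varepsilon}+B^2\delta\Big].
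$$
The bracket equals $(\varepsilon^{13}+\varepsilon^9+\varepsilon^7)m$, and $\lambda m\mu^3\le\varepsilon^{-4}$. Hence, for every matrix $A$,
$$
\sum_{i,j}S_{ij}(A,R)\le C\varepsilon^3m\,e^{C\varepsilon R^2}H(A).\tag{6}
$$

**Interpolation.** For $t\in[0,1]$, form $A(t)$ by replacing each entry in $I^c\times J^c$ with a Gaussian, independently with probability $t$. Let $A(t)^{ij\to x}$ denote this matrix with entry $(i,j)$ set to $x$. Then
$$
\frac{d}{dt}\mathbb EH(A(t))=\sum_{i,j}\mathbb E\big[H(A(t)^{ij\to G_{ij}})-H(A(t)^{ij\to A'_{ij}})\big],
$$
where $G_{ij}$ is a fresh Gaussian and $A'_{ij}$ is a fresh copy of $A_{ij}$.

Expand both terms about $x=0$. The terms of order at most two cancel in expectation. Let $X\ge0$ be an independent subgaussian variable that stochastically dominates every $|A_{ij}|$ and $|G_{ij}|$. The absolute value of the $(i,j)$ term is at most
$$C\,\mathbb E\Big[X^3\sup_{|x|\le X}|H'''(A(t)^{ij\to x})|\Big].$$
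The variable in brackets is independent of $A_{ij}(t)$, and $\mathbb P(|A_{ij}(t)|\le2)\ge3/4$. Inserting the indicator of this event bounds the display by $C\,\mathbb E[X^3S_{ij}(A(t),X+2)]$. For small $\varepsilon$, (6) now gives
$$\Big|\frac{d}{dt}\mathbb EH(A(t))\Big|\le C_1\varepsilon^3m\,\mathbb EH(A(t)).$$
Therefore, for every $d>0$,
$$
\mathbb P(F(A)\le\alpha')\le2\,\mathbb EH(A)\le2e^{C_1\varepsilon^3m}\big[\mathbb P(F(\tilde A)\le\alpha'+d)+e^{-\lambda d}\big].
$$
Take $d=(C_1+1)\varepsilon\sqrt m$ and apply (4). ∎

### 6.3 Proof of escape

We may assume that $\varepsilon$ is small and $w(T)\le\sqrt m$, since otherwise the claim is trivial. By exhausting a countable dense subset, we may also assume that $T$ is finite. For $|J|=k$, let
$$T_J:=\{h\in T:|h_j|\le\delta\text{ for all }j\notin J\}.\tag{7}$$
These sets cover $T$: take $J$ to hold the $k$ largest coordinates of $h$. Fix a nonempty $T_J$, and let $\tilde A$ be the hybrid matrix of Lemma 8 with $I=\emptyset$.

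By (P2), partition $T_J$ into at most $\exp(Cm/\varepsilon^2)$ sets $K_a$ of diameter at most $\varepsilon$. Let $V:=B_2^m\cap\mu B_\infty^m$, and let $V_0$ be an $\varepsilon$-net of $V$ of size at most $(3/\varepsilon)^m$. The functional
$$\mathcal F(A):=\min_a\max_{v\in V_0}\min_{h\in K_a}\langle v,Ah\rangle$$
has the form required by Lemma 8, and $\mathcal F(A)\le\min_{T_J}\|Ah\|$.

We now bound $\mathcal F(\tilde A)$. Let $\hat T:=\bigcup_a\operatorname{conv}K_a$. Its elements have norms in $[1-\varepsilon,1]$. By (P3), $\max_T\|\tilde Ah\|\le C\sqrt m$ with probability at least $1-2e^{-m}$. On this event, the minimax theorem applied to each $\operatorname{conv}K_a$ gives
$$\mathcal F(\tilde A)\ge\min_{h\in\hat T}\max_{v\in V}\langle v,\tilde Ah\rangle-C\varepsilon\sqrt m.$$
Condition on the columns $A_J$ and apply (P4). The auxiliary problem is
$$
\min_{h\in\hat T}\max_{v\in V}\big[\langle v,Y\bar h\rangle+\|v\|\langle g,h_{J^c}\rangle\big],\qquad Y:=[g',A_J],\quad\bar h:=(\|h_{J^c}\|,h_J).\tag{8}
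$$
The matrix $Y$ is $\kappa$-regular with $k+1$ columns, and $\binom m\ell\le e^{\varepsilon^2m}$. By (P1), (P3) and a union bound, the following hold with probability at least $1-Ce^{-\varepsilon^2m}$:

- $\|Yu\|\ge(1-C\varepsilon)\sqrt m\,\|u\|$ for all $u$;
- every submatrix of $Y$ with $\ell$ rows has norm at most $C\varepsilon\sqrt m$;
- $\|g_J\|\le C\varepsilon\sqrt m$ and $\max_T\langle-g,h\rangle\le w(T)+C\varepsilon\sqrt m$.

Given $h\in\hat T$, set the $\ell$ largest coordinates of $Y\bar h$, in absolute value, to zero. The resulting vector has norm at least $(1-C\varepsilon)\sqrt m$, and its coordinates are bounded by $C\varepsilon\mu\sqrt m$. Its normalization therefore lies in $V$. With this choice of $v$, (8) is at least $\sqrt m-w(T)-C\varepsilon\sqrt m$. Thus
$$\mathbb P\big(\mathcal F(\tilde A)\le\sqrt m-w(T)-C\varepsilon\sqrt m\big)\le Ce^{-\varepsilon^2m}.$$

Lemma 8 gives the same lower bound for $\mathcal F(A)$, with a larger $C$ and failure probability $Ce^{-\varepsilon^3m}$. By (1), there are at most $N^k\le e^{2\varepsilon^4m}$ sets $J$. A union bound proves Theorem 6. ∎

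### 6.4 Proof of capture

In this proof, unnamed constants do not depend on $C_*$. We choose $C_*$ large first. We then take the bound on $\varepsilon\log N$ small enough that, in particular, $\theta\le1$.

**Choice of a subset.** Let $T:=\mathcal C\cap\mathbb S^{N-1}$ and define $T_J$ by (7). By (P1),
$$w(T)\le\max_Jw(T_J)+\sqrt{2k\log N},$$
so some $J$ has $w(T_J)>(1+\theta/2)\sqrt m$. Adding one unit vector to a nonempty set of unit vectors increases its width by less than one. Hence there is a finite $K\subseteq T_J$ with
$$(1+\theta/2)\sqrt m\le w(K)\le3\sqrt m.$$
Write $\varphi(x):=\max_{h\in K}\langle x,h\rangle$. By Lemma 4, it suffices to show that $\varphi(A^\top v)>0$ for every unit $v$.

**Discretization.** Consider triples $(I,u,\beta)$ in which $|I|=\ell$, the vector $u$ belongs to an $\varepsilon$-net of the unit ball of $\mathbb R^I$, $\beta\in\varepsilon\mathbb Z\cap[0,1]$, and $\|u\|+\beta\ge1/2$. Their number is at most
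$$\binom m\ell(3/\varepsilon)^\ell(2/\varepsilon)\le e^{\varepsilon^3m/2}.$$
For each triple, let $\mathcal N$ be an $\varepsilon$-net of size at most $(3/\varepsilon)^m$ in
$$\{v'\in\mathbb R^{I^c}:\|v'\|=\beta,\ \|v'\|_\infty\le\mu\}.$$
Every unit $v$ lies within $3\varepsilon$ of some $u+v'$ with $v'\in\mathcal N$. To see this, let $I$ hold the $\ell$ largest coordinates of $v$, and round $\|v_{I^c}\|$ down to obtain $\beta$.

**One triple.** The functional $\mathcal F(A):=\min_{v'\in\mathcal N}\varphi(A^\top(u+v'))$ has the form required by Lemma 8. Apply (P4) to $\mathcal F(\tilde A)$, conditionally on the unreplaced entries. Let $Y:=[g',A_{I^c\times J}]$ and let $\bar h$ be as in (8). The auxiliary problem is
$$
\min_{v'\in\mathcal N}\max_{h\in K}\big[\beta\langle g,h_{J^c}\rangle+\langle v',Y\bar h\rangle+\langle A^\top u,h\rangle\big]\ge\varphi(A^\top u+\beta g)-\|g_J\|-\beta\|Y\|.\tag{9}
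$$
We claim that
$$
\mathbb E\varphi(A^\top u+\beta g)\ge\varrho\,w(K),\qquad\varrho:=\max\Big\{\beta,\frac{c\|u\|}{\sqrt{\log N}}\Big\}\ge\frac{c'}{\sqrt{\log N}}.\tag{10}
$$
Jensen's inequality gives the two lower bounds $\beta w(K)$ and $\mathbb E\varphi(A^\top u)$. To estimate the second, suppose $u\neq0$ and let $\xi$ be a coordinate of $A^\top u$. It is centred, with variance $\|u\|^2$ and fourth moment at most $C\|u\|^4$. Hence $\mathbb E\xi_+=\mathbb E\xi_-\ge c\|u\|$.

It follows that $\mathbb E[\xi\mid\mathbf 1_{\xi>0}]$ is a centred two-point variable with both values outside $(-c\|u\|,c\|u\|)$. Thus $\xi$ dominates $c\|u\|\sigma_1$ in the convex order. The coordinates of $A^\top u$ are independent, so $\mathbb E\varphi(A^\top u)\ge c\|u\|\,\mathbb E\varphi(\sigma)$. Finally, (P6) gives $w(K)\le\mathbb E\|g\|_\infty\,\mathbb E\varphi(\sigma)$. This proves (10).

By (P1) and (P3), we have $\|g_J\|\le C\varepsilon\sqrt m$ and $\|Y\|\le(1+C\varepsilon)\sqrt m$, except with probability $Ce^{-\varepsilon^2m}$. Combine these bounds with (P5), (10) and $\varrho\ge\beta$. Except with probability $Ce^{-\varepsilon^2m/\log N}$, the right-hand side of (9) is at least
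$$\varrho\,(w(K)-\sqrt m)-C\varepsilon\sqrt m\ge(cC_*-C)\varepsilon\sqrt m.$$
Because $\varepsilon\log N$ is small, this failure probability absorbs the factor $e^{C\varepsilon^3m}$ in Lemma 8. Hence $\mathcal F(A)\ge(cC_*-C)\varepsilon\sqrt m$, except with probability $Ce^{-\varepsilon^3m}$.

**Conclusion.** Take a union bound over the triples. By (P3), $\max_K\|Ah\|\le C\sqrt m$ except with probability $2e^{-m}$, so passing from the nets to all unit $v$ costs $C\varepsilon\sqrt m$. For large $C_*$ the resulting lower bound is positive. This proves Theorem 7. ∎

### 6.5 Proof of calibration

Let $S_t$ denote soft thresholding at level $t$. For fixed $\nu$, the quantity $\mathbb E\|x^\sharp\|_0$ decreases continuously and strictly from $N$ to $0$ as $t$ increases. It therefore equals $m$ at a unique $t=t(\nu)$, which is continuous in $\nu$. At this value,
$$m-s\le(N-s)\,\mathbb P(|g_1|>t)\le m.$$
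Since $s=o(m)$, we have $t^2\sim2L$, uniformly in $\nu$. Also $\mathbb ES_t(g_1)^2\sim2t^{-2}\,\mathbb P(|g_1|>t)$. Hence $N-s$ coordinates off the support contribute $(1+o(1))m\nu^2/L$ to $r^2$.

For the other coordinates, put $e(q)^2:=\mathbb E(S_t(q+g_1)-q)^2$. If $|q|\le t/2$, then
$$\big|e(q)-|q|\big|\le(\mathbb ES_{t/2}(g_1)^2)^{1/2}=o(1).$$
If $|q|>t/2$, then $|e(q)-\min\{|q|,t\}|\le1$, because $S_t$ is 1-Lipschitz. In both cases, uniformly in $q$,
$$e(q)^2=(1+o(1))\min\{q^2,t^2\}+o(1).$$
Since $s\le m/L$, we conclude that, uniformly in $\nu$,
$$r^2=(1+o(1))\,\mathcal R(m\nu^2).\tag{11}$$

For large $m$, the continuous function $\nu\mapsto m\nu^2-r^2$ therefore lies between $\gamma m\nu^2/2$ and $m\nu^2$. It takes the value $1$ at some $\nu$, and there $1+r^2\le2/\gamma$. By (11) and the Lipschitz bound on $\mathcal R$,
$$|r^2-R_*|\le(1-\gamma/2)|r^2-R_*|+o(r^2),$$
so $r^2\sim R_*$. Finally, $\mathbb E|S_t(g_1)|\le\mathbb P(|g_1|>t)/t$ gives
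$$t\,\mathbb E\|h^\sharp\|_1\le\nu m+t\sqrt s\,r\le C\sqrt m.\qquad∎$$

### 6.6 Proof of the geometric lemma

Set
$$f(h):=\|x_0+h\|_1,\qquad\bar f:=\mathbb Ef(h^\sharp),\qquad\tau:=\sqrt{1+r^2}=\nu\sqrt m.$$
The point $x_0+h$ is feasible exactly when the unit vector
$$U(h):=\frac{(h,-1)}{\sqrt{1+\|h\|^2}}$$
lies in $\ker[A,z]$. We compute widths in $\mathbb R^{N+1}$ using the Gaussian vector $(g,g_0)$.

**A typical event.** The PD error $h^\sharp$ maximizes
$$Q(h):=\langle g,h\rangle-tf(h)-\frac{\|h\|^2}{2\nu}.$$
Gaussian integration by parts gives $\mathbb E\langle g,h^\sharp\rangle=\nu\,\mathbb E\|x^\sharp\|_0=\tau\sqrt m$.

By the Poincaré inequality, $Q(h^\sharp)$ and $\|h^\sharp\|^2/(2\nu)$ each have variance at most $r^2$. Likewise, $\operatorname{Var}f(h^\sharp)\le\nu^2m$ and $\operatorname{Var}\|h^\sharp\|\le\nu^2$. By Lemma 10 and the inequalities of Chebyshev and Markov, there is an event $\mathcal G$ of probability at least $1/2$ on which
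$$
|\langle g,h^\sharp\rangle-\tau\sqrt m|\le Ct,\qquad|f(h^\sharp)-\bar f|\le C,\qquad\big|\|h^\sharp\|-r\big|\le\frac C{\sqrt m},
$$
$$
t\|h^\sharp\|_1\le C\sqrt m,\qquad|g_0|\le C.
$$
A Gaussian supremum over unit vectors has variance at most one. A bound for it that holds on $\mathcal G$ therefore also holds for the width, up to an additive $2$. Note also that $t=o(\theta\sqrt m)$.

**An $\ell_1$ ball meets the feasible set.** Let $a:=C_2\theta$ and $h^+:=(1+a)h^\sharp$. On $\mathcal G$,
$$f(h^+)\le\bar f+C+Ca\sqrt m/t=:\Lambda,$$
and
$$
\langle(g,g_0),U(h^+)\rangle\ge\frac{(1+a)\tau\sqrt m}{\sqrt{1+(1+a)^2r^2}}-Ct\ge(1+ca)\sqrt m-Ct.
$$
The last inequality uses $\tau\le C$.

Let $\mathcal C$ be the cone generated by the compact convex set $\{(h,-1):f(h)\le\Lambda\}$. It is closed and convex. For large $C_2$, its unit vectors have width at least $(1+\theta)\sqrt m$. Theorem 7 gives a nonzero element of $\mathcal C\cap\ker[A,z]$, which proves the first assertion.

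**The wrong Euclidean norms are infeasible.** By construction, $t(\Lambda-\bar f)\le C\theta\sqrt m$. Optimality of $h^\sharp$ gives $g-h^\sharp/\nu\in t\,\partial f(h^\sharp)$. Thus, for every $h$,
$$
\langle g,h\rangle\le\langle g,h^\sharp\rangle+t\big(f(h)-f(h^\sharp)\big)+\frac{\|h^\sharp\|\|h\|-\|h^\sharp\|^2}{\nu}.
$$
Recall that $\tau^2-r^2=1$. On $\mathcal G$, every $h$ with $f(h)\le\Lambda$ therefore satisfies
$$\langle g,h\rangle\le\frac{\sqrt m}\tau\,(1+r\|h\|)+C\theta\sqrt m+C(1+\|h\|).$$
Put $\Delta(h):=\arctan\|h\|-\arctan r$. Since
$$\cos\Delta(h)=\frac{1+r\|h\|}{\tau\sqrt{1+\|h\|^2}},$$
we obtain
$$\langle(g,g_0),U(h)\rangle\le\sqrt m\,\big(\cos\Delta(h)+C\theta\big).$$

For large $C_3$, the set $\{U(h):f(h)\le\Lambda,\ |\Delta(h)|\ge C_3\sqrt\theta\}$ is thus empty or has width at most $(1-\theta)\sqrt m$. Since $\varepsilon=o(\theta)$, Theorem 6 shows that it misses $\ker[A,z]$ with probability tending to one. As $r\le C$, the bound $|\Delta(h)|<C_3\sqrt\theta$ implies the second assertion. ∎

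### 6.7 Proof that the dimension range is optimal

We prove Theorem 3. For small $q>0$, put $b:=q/2$ and $a:=\sqrt{1-b^2}$. Let
$$\mathcal I(q):=\tfrac{1+q}2\log(1+q)+\tfrac{1-q}2\log(1-q)=\frac{q^2}2+\frac{q^4}{12}+O(q^6).$$
Expanding in $q$ gives
$$
\sqrt{1-2abq}+b\sqrt{2\mathcal I(q)}=\Big(1-\frac{q^2}2-\frac{q^4}{16}\Big)+\Big(\frac{q^2}2+\frac{q^4}{24}\Big)+O(q^6)=1-\frac{q^4}{48}+O(q^6).
$$
We may therefore fix $q$, together with $\rho>\sqrt{1-2abq}$ and $\omega>\sqrt{2\mathcal I(q)}$, so that $\rho+b\omega<1$ and $\omega^2/2<c_0$.

Let $M:=\lceil e^{m\omega^2/2}\rceil$ and $N:=1+M+m^2$. Then $\log N\le c_0m$ for large $m$. Let $T$ consist of the normalizations of the vectors
$$ae_0+be_j+u,\qquad1\le j\le M,$$
where $u$ is supported on the last $m^2$ coordinates and $\|u\|\le\rho/\sqrt m$. These vectors have norm at least one, so
$$w(T)\le1+b\sqrt{2\log(2M)}+\rho\sqrt m=(\rho+b\omega+o(1))\sqrt m.$$

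Let $A_0,\dots,A_M$ be the first columns of $A$. Given $A_0$, the events $\langle A_0,A_j\rangle\le-qm$ are independent. By Cramér's theorem, each has probability $e^{-m(\mathcal I(q)+o(1))}$. With probability tending to one, some $j$ therefore satisfies
$$\|aA_0+bA_j\|\le\sqrt{m(1-2abq)}.$$

Apply (P3) to the transpose of the last block of $A$. With probability tending to one, its smallest singular value is at least $m-C\sqrt m$. The vectors $Au$ then cover a ball of radius $(\rho-o(1))\sqrt m$. One of them cancels $aA_0+bA_j$, so $\ker A$ meets $T$. ∎

## 7. Conclusions

For matrices with independent standardized subgaussian entries, the error of $(\mathrm{BP}_0)$ agrees to first order with the risk of one calibrated denoising problem. This holds even when the dimension is superpolynomial in the number of measurements. The location of the phase transition for convex recovery is universal as well, for every closed convex cone.

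We have shown the dimension range to be optimal only for escape. The exponents $1/30$, $1/32$ and $1/50$ were chosen to keep the proofs short, and the largest ranges for capture and for Theorem 9 remain to be determined. Some restriction in Theorem 9 is necessary. If $x_0=0$, the entries of $[A,z]$ are signs and $N/2^m\to\infty$, then with high probability $z$ is a column of $A$, and a minimizer has squared error $\eta^2$. Our results do not cover correlated or heavy-tailed entries.
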